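# Short proofs of one-sample consistency for hard-core and H-colouring models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya and Ramanan proved that one sample of the hard-core model on an $N$-vertex graph of bounded average degree determines the fugacity to within $O(N^{-1/2})$. We give a half-page proof by counting. Their extension to general $H$-colourings is known to be false as printed. We prove a corrected form in about a page, with no assumption on degrees, and deduce their result for models with an unconstrained colour exactly as they stated it. The main observation is that the pseudo-likelihood score has second moment $O(N)$ on every graph.

## 1. Introduction

### The model

Let $G=(V,E)$ be a simple graph with $N$ vertices and average degree at most $d$. Write $\Gamma[v]$ for the set consisting of $v$ and its neighbours. Let $H$ be a graph, with loops allowed, on the colour set $Q=\{0,\dots,q-1\}$, where $q\ge2$.

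A colouring $\sigma\in Q^V$ is *valid* if adjacent vertices receive colours adjacent in $H$. We assume that a valid colouring exists. For $\beta\in\Theta=\{b\in\mathbb R^Q:b_0=0\}$, we observe one valid colouring drawn from
$$\mathbb P_\beta(\sigma)\propto\exp\Big(\sum_v\beta_{\sigma_v}\Big).$$

The *list* $A_v$ is the set of colours adjacent in $H$ to the colours of all neighbours of $v$. It always contains $\sigma_v$. For nonempty $A\subseteq Q$, let $p_b(A)\in\mathbb R^Q$ be the probability vector supported on $A$ with entries proportional to $e^{b_r}$. Given the other colours, $\sigma_v$ has law $p_\beta(A_v)$. Besag's log pseudo-likelihood [1] is therefore
$$\ell(b)=\sum_v\Big(b_{\sigma_v}-\log\sum_{r\in A_v}e^{b_r}\Big).$$

The estimator $\hat\beta$ is a critical point, equivalently a maximiser, of this concave function on $\Theta$. If it does not exist or is not unique, we count its error as infinite. For fixed $H$ and $\beta$, it is *$\sqrt N$-consistent* along a sequence of graphs if, in the Euclidean norm,
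$$\lim_{M\to\infty}\limsup_{N\to\infty}\mathbb P\big(\sqrt N\,\|\hat\beta-\beta\|>M\big)=0.$$

In the *hard-core model*, $q=2$, $\beta$ is a scalar, and the vertices of colour $1$ form an independent set $I$. This set has probability $\lambda^{|I|}/Z$, where $\lambda=e^\beta$. Put
$$c=|I|,\qquad u=\#\{v:I\cap\Gamma[v]=\emptyset\}.$$
Then $\ell(b)=cb-(c+u)\log(1+e^b)$, so $\hat\beta=\log(c/u)$ whenever $c,u>0$.

### Previous results

Bhattacharya and Ramanan [2, §2] state that $\hat\beta$ is $\sqrt N$-consistent in four settings.

- **(A)** The hard-core model, with bounded average degree.
- **(B)** Any connected $H$ with a forbidden pair, with bounded average degree, under the *rainbow condition*: $\lim_{\varepsilon\to0}\liminf_N\mathbb P(u_r>\varepsilon N)=1$ for every $r\neq0$, where $u_r=\#\{v:r\in A_v\}$.
- **(C)** Any such $H$ with an *unconstrained* colour (one adjacent to every colour, including itself), with bounded average degree.
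- **(D)** Proper colourings ($H=K_q$), when 2-neighbourhoods have bounded average size.

The negative results of Galanis, Kalavasis and Kandiros [6] show that **(B) and (D) are false**. For example, take $H=K_q$ and let $G$ be a disjoint union of copies of $K_q$. Every valid colouring uses each colour $N/q$ times. The hypotheses of (B) and (D) hold, yet $\mathbb P_\beta$ does not depend on $\beta$. The gap is in [2, §5.2], which passes from "each colour lies in many lists" to "many lists contain every colour". The proof of (C) in [2] relies on (B).

For graphs of bounded *maximum* degree $\Delta$, the paper [6] obtains the rate $N^{-1/2}$ under a *2-rainbow condition*. This requires that, with probability $1-o(1)$, each other colour shares $\Omega(N)$ lists with a fixed reference colour. The authors verify it when $H$ has an unconstrained colour, and when $H=K_q$ with $q\ge\Delta+2$. They also show that the latter threshold is sharp.

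### Results

**Theorem 1.** *In the hard-core model, for every $\beta\in\mathbb R$ and every sequence of graphs of bounded average degree, $\hat\beta$ is $\sqrt N$-consistent.*

This is (A) in full. Since (B) is false, its hypothesis has to change. Define
$$m=\min_{\emptyset\ne T\subsetneq Q}\#\{v:A_v\text{ meets both }T\text{ and }Q\setminus T\}.$$

**Theorem 2.** *For every $H$, every $\beta\in\Theta$ and every sequence of graphs, $\hat\beta$ is $\sqrt N$-consistent provided that*
$$\lim_{\varepsilon\to0}\liminf_{N\to\infty}\mathbb P(m>\varepsilon N)=1.\tag{M}$$

The 2-rainbow condition implies (M), because every split of $Q$ separates the reference colour from some other colour. If colour $0$ is unconstrained, then $m=\min_{r\ne0}u_r$, so (M) is exactly the rainbow condition. In general, (M) is equivalent to the Hessian bound that [2] sought to derive from the rainbow condition (Remark 6).

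**Theorem 3.** *Condition* (M) *holds, and hence $\hat\beta$ is $\sqrt N$-consistent, if either*

*(a) $H$ has an unconstrained colour and the average degree is bounded, or*

*(b) $H=K_q$ and the maximum degree is at most $q-2$.*

Part (a) is (C) in full. Part (b) is the replacement for (D) found in [6].

### What is new

Earlier proofs follow Chatterjee [3]: they bound the score (the gradient of $\ell$ at $\beta$) from above and the curvature of $\ell$ from below. We keep this outline and replace the work in each step.

| Step | In [2] | Here |
|---|---|---|
| Score | An exchangeable pair, then degree estimates | Expand the square; no degrees appear |
| Size of $I$ | A many-to-one map, the derivative of $\log Z$, convexity and tilting | Count the small sets |
| Hard-core conclusion | Bound and integrate the derivative of the score | One algebraic identity |
| Curvature for general $H$ | Weyl's inequality and the multinomial eigenvalue equation | A gap between sorted coordinates |

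The paper [6] follows the same scheme, using couplings for the curvature bound. The later work [7] simplifies that bound for $k$-SAT, but imports the exchangeable-pair bound on the score.

To my knowledge, the degree-free score bounds are new, as is the removal of all degree assumptions in Theorem 2. So is a by-product in Section 5: the optimal hard-core rate for growing $d$ is $(d+1)/\sqrt N$.

Several ingredients are borrowed.

- Orthogonality of conditionally centred terms is classical in this subject [4, 8]; see also [5].
- Identity (2) below is a discrete Georgii–Nguyen–Zessin formula, and the count that follows it resembles the double count of Moon and Moser [9].
- Section 4 uses the local recolouring from [2] and a comparison with independent trials, as in [6].

No result from these papers is assumed.

### A greedy independent set

We use the following fact twice:
$$G\text{ has an independent set }W\text{ with }|W|\ge\frac N{4d+2},\text{ whose vertices have degree at most }2d.\tag{1}$$
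Indeed, at least $N/2$ vertices have degree at most $2d$. Choose among them greedily; each choice eliminates at most $2d+1$ candidates.

## 2. The hard-core model: proof of Theorem 1

**Step 1. On every graph, $\mathbb E(c-\lambda u)^2\le(1+\lambda)N$.**

Write $c-\lambda u=\sum_vD_v$, where
$$D_v(I)=\mathbf 1\{v\in I\}-\lambda\,\mathbf 1\{I\cap\Gamma[v]=\emptyset\}.$$
The independent sets with $D_v\ne0$ come in pairs $J$, $J\cup\{v\}$, where $J\cap\Gamma[v]=\emptyset$. On such a pair, $D_v$ takes the values $-\lambda$ and $1$, and the probabilities are in the ratio $1:\lambda$. Hence
$$\mathbb E\big[D_v(I)\,f(I\setminus\{v\})\big]=0\quad\text{for every function }f.\tag{2}$$

For any vertices $v$ and $w$, equal or not,
$$D_w(I)-D_w(I\setminus\{v\})=\mathbf 1\{v=w\in I\}+\lambda\,\mathbf 1\{I\cap\Gamma[w]=\{v\}\}.$$
The right side vanishes unless $v\in I$, and in that case $D_v=1$. Multiplying by $D_v$ and applying (2) gives
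$$\mathbb E[D_vD_w]=\mathbb P(v=w\in I)+\lambda\,\mathbb P(I\cap\Gamma[w]=\{v\}).$$
For fixed $w$, the events $I\cap\Gamma[w]=\{v\}$ are disjoint, so the sum over $v$ is at most $1+\lambda$. Now sum over $w$.

**Step 2. For some fixed $\varepsilon>0$, $\mathbb P(c\le\varepsilon N)\to0$.**

For $0<\varepsilon<1$, the subsets of $V$ of size at most $\varepsilon N$ have total weight at most
$$\varepsilon^{-\varepsilon N}\sum_{J\subseteq V}(\varepsilon\lambda)^{|J|}=\varepsilon^{-\varepsilon N}(1+\varepsilon\lambda)^N\le(e^\lambda/\varepsilon)^{\varepsilon N}.$$
The subsets of the set $W$ in (1) already give $Z\ge(1+\lambda)^{N/(4d+2)}$. Since $(e^\lambda/\varepsilon)^\varepsilon\to1$ as $\varepsilon\to0$, the ratio is exponentially small for a small enough $\varepsilon=\varepsilon(\lambda,d)$.

**Step 3. Conclusion.**

Let $0<x\le1/2$. If $c>\varepsilon N$ and $|c-\lambda u|\le x\varepsilon N$, then $u>0$ and
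$$|e^{\beta-\hat\beta}-1|=\frac{|c-\lambda u|}{c}\le x,$$
so $|\hat\beta-\beta|\le2x$. By Step 1 and Markov's inequality,
$$\mathbb P(|\hat\beta-\beta|>2x)\le\mathbb P(c\le\varepsilon N)+\frac{1+\lambda}{\varepsilon^2x^2N}.\tag{3}$$
Take $x=M/(2\sqrt N)$, and let $N\to\infty$ and then $M\to\infty$. ∎

## 3. General constraints: proof of Theorem 2

Let $\mathbf e_r$ be the $r$-th basis vector of $\mathbb R^Q$. The gradient of $\ell$ at $\beta$, taken in $\mathbb R^Q$, is
$$S=\sum_vX_v,\qquad X_v=\mathbf e_{\sigma_v}-p_\beta(A_v).$$

**Lemma 4.** *For all $G$, $H$ and $\beta$, we have $\mathbb E\|S\|^2\le2qN$.*

*Proof.* Fix $w$. For $v\ne w$, let $A_w^v\supseteq A_w$ be the list of $w$ when the vertex $v$ is ignored, and put $X_w^v=\mathbf e_{\sigma_w}-p_\beta(A_w^v)$. Given the colours off $v$, the vector $X_w^v$ is determined and $X_v$ has mean zero. Any two probability vectors are at distance at most $\sqrt2$, so
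$$\mathbb E\langle X_v,X_w\rangle=\mathbb E\langle X_v,X_w-X_w^v\rangle\le2\,\mathbb P(A_w^v\ne A_w).$$

If $A_w^v\ne A_w$, then $v$ is the only neighbour of $w$ that forbids some colour. At most $q-1$ colours are forbidden at $w$, so in every valid colouring there are at most $q-1$ such vertices $v$. Adding the term $\|X_w\|^2\le2$ gives $\sum_v\mathbb E\langle X_v,X_w\rangle\le2q$. Now sum over $w$. ∎

Let $\kappa>0$ be the minimum entry of $p_b(Q)$ over all $b\in\Theta$ with $\|b-\beta\|\le1$. For these $b$, we have $p_b(A)_r\ge\kappa$ whenever $r\in A$. Put $\gamma=\kappa^2/q^3$. Both constants depend only on $q$ and $\beta$.

**Lemma 5.** *If $\|S\|<\gamma m$, then $\hat\beta$ exists, is unique, and satisfies $\|\hat\beta-\beta\|\le\|S\|/(\gamma m)$.*

*Proof.* Let $h\in\Theta$ be a unit vector. The second derivative of $\log\sum_{r\in A}e^{b_r}$ in direction $h$ is the variance of $h_r$ when $r$ has law $p_b(A)$. Thus
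$$-\partial_h^2\ell(b)=\sum_v\sum_{r<s}p_b(A_v)_r\,p_b(A_v)_s\,(h_r-h_s)^2\ge0.\tag{4}$$

We have $h_0=0$ and $|h_r|\ge q^{-1/2}$ for some $r$. So the sorted coordinates of $h$ have a gap of length at least $q^{-3/2}$. By the definition of $m$, at least $m$ lists contain a colour on each side of this gap. Hence
$$-\partial_h^2\ell(b)\ge\gamma m\quad\text{whenever }\|b-\beta\|\le1.\tag{5}$$

By (4) and (5), for $t\ge0$,
$$\frac{d}{dt}\,\ell(\beta+th)\le\|S\|-\gamma m\min(t,1).$$
This is negative for all $t>\rho:=\|S\|/(\gamma m)$, because $\rho<1$. Therefore $\ell$ attains its maximum over $\Theta$ in the closed ball of radius $\rho$ about $\beta$, and has no critical point outside it. By (5), $\ell$ is strictly concave on that ball, so the critical point is unique. ∎

*Proof of Theorem 2.* Let $N>M^2$. If $m>\varepsilon N$ and $\|S\|\le\gamma\varepsilon M\sqrt N$, then Lemma 5 gives $\sqrt N\|\hat\beta-\beta\|\le M$. By Lemma 4 and Markov's inequality,
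$$\mathbb P\big(\sqrt N\|\hat\beta-\beta\|>M\big)\le\mathbb P(m\le\varepsilon N)+\frac{2q}{(\gamma\varepsilon M)^2}.$$
Let $N\to\infty$, then $M\to\infty$, then $\varepsilon\to0$. ∎

**Remark 6.** The least eigenvalue of $-\nabla^2\ell(\beta)$ on $\Theta$ lies between $\gamma m$ and $m/4$. The lower bound is (5). For the upper bound, choose a set $T$ attaining $m$, with $0\notin T$, and take $h=\mathbf 1_T/\sqrt{|T|}$ in (4). Only $m$ lists contribute, and each contributes at most $1/4$. So (M) says exactly that this eigenvalue has order $N$ in probability, which is the property needed in [2, §5.2].

## 4. Verifying the condition: proof of Theorem 3

We use two elementary observations.

(i) Given the colours outside a set $B\subseteq V$, the colours on $B$ are independent draws from $p_\beta(Q)$ conditioned on validity. So each valid completion has conditional probability at least $\kappa^{|B|}$.

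(ii) Suppose each of $n$ events has conditional probability at least $\theta>0$ given the outcomes of the earlier ones. Then the number that occur stochastically dominates $\mathrm{Binomial}(n,\theta)$. For fixed $\theta$, it therefore exceeds $n\theta/2$ with probability tending to $1$ as $n\to\infty$.

**(a)** Let $*$ be an unconstrained colour, let $W$ be as in (1), and fix a colour $r\neq *$. For $v\in W$, condition on the colours outside $\Gamma[v]$. These include the colours of all other vertices of $W$.

Giving $v$ the colour $r$ and its neighbours the colour $*$ is a valid completion. By (i), the event $\sigma_v=r$ has conditional probability at least $\kappa^{2d+1}$. By (ii) and a union bound over $r$, with probability tending to $1$ every colour $r\ne*$ appears more than $\kappa^{2d+1}N/(8d+4)$ times.

A vertex of colour $r$ has both $r$ and $*$ in its list, and every split of $Q$ separates $*$ from some $r$. This proves (M).

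**(b)** Put $\Delta=q-2$. Choose greedily a set $W'$ of at least $N/(\Delta^2+1)$ vertices at pairwise distance at least $3$. Fix colours $r\ne s$. For $v\in W'$, condition on the colours outside $\Gamma[v]$. These determine the lists of all other vertices of $W'$.

Colour the neighbours of $v$ one at a time. At each one, avoid $r$, $s$ and the colours on its at most $\Delta-1$ neighbours other than $v$. This excludes at most $q-1$ colours. Then give $v$ the colour $r$.

The result is a valid completion with $r,s\in A_v$. By (i), the event $r,s\in A_v$ has conditional probability at least $\kappa^{\Delta+1}$. By (ii), with probability tending to $1$ every pair of colours lies in $\Omega(N)$ lists. This proves (M). ∎

## 5. A by-product: the optimal dependence on the degree

This section is not needed for Theorems 1–3. Inequality (3) holds on every graph and for every $\varepsilon>0$, so it also applies when $d$ grows.

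**Proposition 7.** *Fix $\beta$ in the hard-core model. If $d=o(\sqrt N)$, then*
$$\hat\beta-\beta=O_{\mathbb P}\big((d+1)/\sqrt N\big).$$
*This rate is optimal. On disjoint unions of copies of $K_{d+1}$, the total variation distance between $\mathbb P_\beta$ and $\mathbb P_{\beta+h}$ tends to zero whenever $0<h=o((d+1)/\sqrt N)$.*

*Proof.* We sharpen Step 2 by changing the fugacity, a device also used in [2]. Let $\widetilde{\mathbb P}$ be the hard-core measure with fugacity $t=\min\{\lambda/e,\,1/(2d+2)\}$. By (2) with $f=1$,
$$\widetilde{\mathbb P}(v\in I)=t\,\widetilde{\mathbb P}(I\cap\Gamma[v]=\emptyset).$$
This is at most $t$ for every $v$. A union bound then shows that it is at least $t(1-t|\Gamma[v]|)$. Summing over $v$ gives $\widetilde{\mathbb E}\,c\ge tN/2$.

With $a=\lambda/t\ge e$, Jensen's inequality gives
$$\mathbb P(I)=\frac{a^{|I|}\,\widetilde{\mathbb P}(I)}{\widetilde{\mathbb E}\,a^{c}}\le a^{|I|-tN/2}\,\widetilde{\mathbb P}(I).$$
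Hence $\mathbb P(c\le tN/4)\le e^{-tN/4}$. Taking $\varepsilon=t/4$ in (3) yields
$$\mathbb P(|\hat\beta-\beta|>2x)\le e^{-tN/4}+\frac{16(1+\lambda)}{t^2x^2N}\qquad(0<x\le1/2).$$
Since $1/t=O_\lambda(d+1)$, the upper bound follows.

On a disjoint union of copies of $K_{d+1}$, the log partition function is
$$F(b)=\frac N{d+1}\log\big(1+(d+1)e^b\big),$$
and $F''(b)\le Ne^{-b}/(d+1)^2$. Therefore
$$D_{\mathrm{KL}}(\mathbb P_\beta\,\|\,\mathbb P_{\beta+h})=F(\beta+h)-F(\beta)-hF'(\beta)\le\frac{h^2N}{2\lambda(d+1)^2}\to0.$$
Pinsker's inequality, $d_{\mathrm{TV}}\le\sqrt{D_{\mathrm{KL}}/2}$, completes the proof. ∎
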